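\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption*}{Standing Assumption}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathcal{Z}}

\title{Itineraries and Polynomial Endomorphisms\\ of Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Johansen, S{\o}rensen and Szyma\'nski
which decides, from the coding graph, whether a polynomial endomorphism of a
graph $C^*$-algebra or a Leavitt path algebra restricts to an automorphism of
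the diagonal. On the diagonal, the endomorphism is composition with a map that
records the orbits of a prefix replacement on the infinite path space. Both
directions of the criterion come from asking when this map is injective, and
inverting the map gives the associated transducer.
\end{abstract}

\noindent{\bf MSC 2020}: 46L40, 16S88, 37B10


\section{Introduction}

This paper gives a simpler proof of the criterion, due to Johansen,
S{\o}rensen and Szyma\'nski \cite{JSS}, for a polynomial endomorphism of a
graph algebra to restrict to an automorphism of the diagonal. The question goes
back to Cuntz \cite{Cun}, who studied the unital endomorphisms of $\OO_n$
through the unitaries that determine them. His method was carried over to graph
$C^*$-algebras in \cite{CHSjfa}. For permutative unitaries the question was
answered in \cite{CS} for $\OO_n$, and in \cite{CHSjfa,AJS} for graph algebras.
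For polynomial unitaries of $\OO_n$ it was answered by Conti, Hong and
Szyma\'nski \cite[Theorem 3.7]{CHSam}. They reduce the problem to finitely many
projections, and follow successive conjugates of these through a graph whose
vertices are sets of words.

In \cite{JSS}, a polynomial unitary $u_\J$ of a graph algebra is described by a
finite labeled graph $E_\J$, its coding graph. The main result
\cite[Corollary 5.9]{JSS} says that a non-positive cycle in $E_\J$ prevents the
endomorphism from being onto the diagonal, and that in the absence of such
cycles and of negative edges it is onto exactly when $E_\J$ is
left-synchronizing. The proof there expands the image of a monomial as a sum
over paths in $E_\J$, and establishes resolving and partition properties of the
labels in order to multiply such sums. Sufficiency is shown by constructing
preimages of projections. Necessity takes a separate computation with two
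cycles that carry the same label.

We work with points instead. Each summand $S_\mu S_{e\kappa}^*$ of $u_\J$ gives
a rule $\mu y\mapsto\kappa y$, and together these rules define a map $T$ of the
infinite path space $E^\infty$. The list of rules used along the orbit of $x$
is a path $\pi(x)$ in $E_\J$. Reading its label $\E$ gives a map
\[
  h\colon E^\infty \xrightarrow{\ \pi\ } E_\J^\infty
  \xrightarrow{\ \E\ } E^\infty .
\]
The endomorphism acts on the diagonal by $f\mapsto f\circ h$
(Lemma \ref{dual}), so we only have to decide when $h$ is injective. A
non-positive cycle makes $\pi$ constant on a cylinder. With no such cycles and
no negative edges, $\pi$ is bijective (Lemma \ref{inverse}), and injectivity of
$\E$ is the same as left-synchronization. This is the whole proof of the
criterion (Theorem \ref{main}). It needs no sums over paths, resolving
properties or pairs of cycles, and it treats $C^*(E)$ and $L_R(E)$ at once, for
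any coefficient ring $R$.

The ingredients are classical. For $\OO_n$, the map $h$ is the coding map of a
branching function system in the sense of Bratteli and Jorgensen
\cite[Definition 2.1]{BJ}, and Kawamura has applied such systems to permutative
endomorphisms \cite{Kaw}. That the problem amounts to injectivity of the dual
map is pointed out in the introduction of \cite{CHSam}. Lemma \ref{inverse} is
an instance of coding by a Markov partition \cite[Section 6.5]{LM}. The link
between synchronization and invertibility of a labeling is standard, and is
used for permutative endomorphisms in \cite[Lemma 3.10]{AJS}. Our contribution
is to recognize the coding graph as the transition graph of $T$, and to read
the criterion off the factorization $h=\E\circ\pi$.

For completeness we also prove the two companion theorems of \cite{JSS}.
Section \ref{sec:split} shows that their splitting algorithm brings every
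unitary into one of the two cases of the criterion; it is not used in the proof
of Theorem \ref{main}. Section \ref{sec:trans} shows that $h^{-1}$ is computed
by a transducer. No result of \cite{JSS} is assumed. The last section contains
examples.


\section{Preliminaries}

\subsection{Graphs and their algebras}

Let $E=(E^0,E^1,r,s)$ be a directed graph. A path is a sequence of edges
$\alpha_1\alpha_2\cdots$ with $r(\alpha_i)=s(\alpha_{i+1})$, and vertices count
as paths of length $0$. The symbols $E^k$, $E^*$ and $E^\infty$ stand for the
paths of length $k$, the finite paths and the one-sided infinite paths. We
write $\alpha\prec\beta$ if $\alpha$ is a prefix of $\beta$, equality allowed.

\begin{assumption*}
The graph $E$ is finite and has no sinks, and each of its cycles has an exit.
The ring $R$ is non-zero, commutative and unital.
\end{assumption*}

The space $E^\infty$ is compact and Hausdorff, with a basis of clopen
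\emph{cylinders} $\Z(\alpha)=\{x\in E^\infty\mid\alpha\prec x\}$,
$\alpha\in E^*$. Every cylinder has at least two points. Indeed, $\alpha$ has
an infinite continuation, this continuation runs through a cycle, and an exit
of the cycle leads to a second continuation.

Throughout, $A$ is either the Leavitt path algebra $L_R(E)$ or the graph
$C^*$-algebra $C^*(E)$, see \cite{T,KPR}. It is the universal $R$-algebra,
respectively $C^*$-algebra, generated by mutually orthogonal idempotents,
respectively projections, $P_v$ for $v\in E^0$, and by elements
$S_e=P_{s(e)}S_eP_{r(e)}$ and $S_e^*=P_{r(e)}S_e^*P_{s(e)}$ for $e\in E^1$,
such that
\[
  S_e^*S_{e'}=\delta_{e,e'}P_{r(e)},\qquad P_v=\sum_{s(e)=v}S_eS_e^* .
\]
Put $S_v=P_v$, $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_k}$ and
$P_\alpha=S_\alpha S_\alpha^*$. The \emph{diagonal} $\D\subseteq A$ is the span
of the $P_\alpha$, closed in the $C^*$-case. We make the standard
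identification of $P_\alpha$ with the indicator function of $\Z(\alpha)$. Then
$\D$ is the algebra of locally constant functions $E^\infty\to R$ if
$A=L_R(E)$, and $\D=C(E^\infty)$ if $A=C^*(E)$.

\subsection{Polynomial unitaries and their endomorphisms}

Let $\J$ be a finite set of pairs $j=(\mu_j,\nu_j)$ of finite paths with
$s(\mu_j)=s(\nu_j)$ and $r(\mu_j)=r(\nu_j)$, such that
\begin{equation}\label{part}
  \bigsqcup_{j\in\J}\Z(\mu_j)=E^\infty=\bigsqcup_{j\in\J}\Z(\nu_j).
\end{equation}
The elements $u=u_\J=\sum_{j\in\J}S_{\mu_j}S_{\nu_j}^*$ are the
\emph{polynomial unitaries}. As in \cite{JSS}, we take $|\nu_j|\geq1$, which
can be arranged by expanding $P_v$ as above, and write
\[
  \nu_j=e_j\kappa_j,\qquad e_j\in E^1,\quad\kappa_j\in E^* .
\]
Here $\kappa_j$ is the vertex $r(e_j)$ if $|\nu_j|=1$. Since $u$ commutes with
each $P_v$, there is an endomorphism $\Lambda=\Lambda_\J$ of $A$ given by
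\[
  \Lambda(P_v)=P_v,\qquad\Lambda(S_e)=uS_e,\qquad\Lambda(S_e^*)=S_e^*u^* .
\]
In the $C^*$-case it is denoted $\lambda_\J$ in \cite{JSS}.

We have $S_eP_\alpha S_e^*=P_{e\alpha}$ (zero if $e\alpha$ is not a path) and
$uP_{\nu_j\alpha}u^*=P_{\mu_j\alpha}$. By linearity, and continuity in the
$C^*$-case, it follows that for every $f\in\D$ the elements $S_efS_e^*$ and
$ufu^*$ lie in $\D$ and are given by
\begin{equation}\label{conj}
  (S_efS_e^*)(e'y)=\delta_{e,e'}f(y),\qquad (ufu^*)(\mu_jy)=f(\nu_jy).
\end{equation}


\section{Coding graphs and itineraries}\label{sec:coding}

\begin{definition}[{\cite[Section 3]{JSS}}]
The \emph{coding graph} $E_\J$ has vertex set $\J$, and one edge $j\to k$
whenever $S_{\kappa_j}^*S_{\mu_k}\neq0$. Equivalently, one of $\kappa_j,\mu_k$
is a prefix of the other, that is, $\Z(\kappa_j)\cap\Z(\mu_k)\neq\emptyset$.
The \emph{degree} of this edge is $|\mu_k|-|\kappa_j|$. Edges are called
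positive, non-negative and so on according to their degree, and a cycle is
\emph{non-positive} if all its edges are. We write a finite or infinite path in
$E_\J$ as its sequence of vertices, and give it the label
\[
  \E(j_0,j_1,j_2,\ldots)=e_{j_0}e_{j_1}e_{j_2}\cdots .
\]
\end{definition}

The label is a path in $E$, because $r(e_j)=s(\kappa_j)=s(\mu_k)=s(e_k)$ for
each edge $j\to k$. If this edge is non-negative, then there is a unique
$\gamma_{jk}\in E^*$ with
\[
  \mu_k=\kappa_j\gamma_{jk}.
\]
It runs from $r(\mu_j)$ to $r(\mu_k)$, and its length is the degree. If the
edge is non-positive, then $\Z(\kappa_j)\subseteq\Z(\mu_k)$. Hence, by
\eqref{part},
\begin{equation}\label{only}
  \text{a non-positive edge is the only edge leaving its source.}
\end{equation}

\begin{definition}
Define $T\colon E^\infty\to E^\infty$ by $T(\mu_jy)=\kappa_jy$ for $j\in\J$.
The \emph{itinerary} of $x\in E^\infty$ is the sequence
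$\pi(x)=(j_0,j_1,\ldots)$ determined by $T^nx\in\Z(\mu_{j_n})$. It is a path in
$E_\J$, since $T^{n+1}x\in\Z(\kappa_{j_n})\cap\Z(\mu_{j_{n+1}})$. We put
$h=\E\circ\pi$.
\end{definition}

The map $T$ is continuous, and hence so is $h\colon E^\infty\to E^\infty$. By
construction,
\begin{equation}\label{rec}
  h(\mu_jy)=e_j\,h(\kappa_jy).
\end{equation}
The following lemma contains all the algebra that we need.

\begin{lemma}\label{dual}
We have $\Lambda(f)=f\circ h$ for all $f\in\D$. If $h$ is injective, then it is
a homeomorphism and $\Lambda$ restricts to an automorphism of $\D$. If not,
then $\Lambda(\D)\subsetneq\D$.
\end{lemma}

\begin{proof}
It suffices to check the formula for $f=P_\alpha$, which we do by induction on
$|\alpha|$. For vertices it says that $x$ and $h(x)$ have the same source, and
this holds because $s(e_j)=s(\mu_j)$. If it holds for $\alpha$, then
$\Lambda(P_{e\alpha})=uS_e(P_\alpha\circ h)S_e^*u^*$, so \eqref{conj} and
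\eqref{rec} give
\[
  \Lambda(P_{e\alpha})(\mu_jy)=\delta_{e,e_j}P_\alpha(h(\kappa_jy))
  =P_{e\alpha}(h(\mu_jy)).
\]

Next, $P_\alpha\circ h=\Lambda(P_\alpha)\neq0$, since
$\Lambda(S_\alpha^*P_\alpha S_\alpha)=P_{r(\alpha)}$. So the compact set
$h(E^\infty)$ meets every cylinder, and $h$ is onto. If $h$ is also injective,
then it is a homeomorphism, and $f\mapsto f\circ h^{-1}$ inverts
$\Lambda|_\D$. If $h(x)=h(x')$ with $x\neq x'$, then a $P_\alpha$ that
separates $x$ from $x'$ is not of the form $f\circ h$.
\end{proof}

\begin{lemma}\label{inverse}
If $E_\J$ has no negative edges and no non-positive cycles, then
$\pi\colon E^\infty\to E_\J^\infty$ is a bijection, with inverse
\[
  \rho(j_0,j_1,\ldots)=\mu_{j_0}\gamma_{j_0j_1}\gamma_{j_1j_2}\cdots .
\]
\end{lemma}

\begin{proof}
Any $|\J|$ consecutive edges contain a cycle, hence a positive edge, so the
right-hand side is an infinite path. From
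$\kappa_{j_0}\gamma_{j_0j_1}=\mu_{j_1}$ we get
$T\rho(j_0,j_1,\ldots)=\rho(j_1,j_2,\ldots)$. Thus
$T^n\rho(j_0,j_1,\ldots)\in\Z(\mu_{j_n})$ for all $n$, and $\pi\circ\rho$ is
the identity.

Conversely, let $\pi(x)=(j_0,j_1,\ldots)$ and write $T^nx=\mu_{j_n}y_n$. Then
$\kappa_{j_n}y_n=\mu_{j_{n+1}}y_{n+1}$, so $y_n=\gamma_{j_nj_{n+1}}y_{n+1}$ for
all $n$. Therefore $x=\mu_{j_0}y_0=\rho(\pi(x))$.
\end{proof}


\section{Splitting}\label{sec:split}

The coding graph depends on $\J$, and not just on $u_\J$. This section shows
that $\J$ can always be chosen so that the criterion applies. The algorithm and
the idea of the termination proof are from \cite[Section 4]{JSS}. We replace
the case analysis of new edges given there by a count of prefixes.

By \eqref{part}, every vertex of $E_\J$ emits an edge. Call a vertex
\emph{positive} if it emits a positive edge; by \eqref{only}, all the edges it
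emits are then positive. To \emph{split} a vertex $k$ is to replace it by the
pairs $(\mu_ke,\nu_ke)$, where $e\in E^1$ and $s(e)=r(\mu_k)$. This does not
change $u_\J$.

\begin{definition}[{\cite[Definition 4.2]{JSS}}]
The \emph{splitting algorithm} repeats the following step as long as $E_\J$ has
a negative edge and no non-positive cycle. Choose a shortest path
$(j_0,\ldots,j_n)$, $n\geq1$, whose first edge is negative, whose other edges
have degree $0$, and whose last vertex is positive. Then split $j_n$.
\end{definition}

Such a path exists. Starting with a negative edge, follow non-positive edges
for as long as possible. No vertex repeats, so we reach a positive vertex. Now
discard everything before the last negative edge.

\begin{theorem}[{\cite[Theorem 4.3]{JSS}}]\label{split}
The splitting algorithm stops.
\end{theorem}

\begin{proof}
Let $W$ be the set of all prefixes of the paths $\mu_j$, and let $N$ be the
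number of pairs $(j,\beta)$ with $j\in\J$, $\beta\prec\kappa_j$ and
$\beta\notin W$. We show that $(N,n)$ decreases lexicographically from each
step to the next, which cannot go on forever.

Splitting $k=j_n$ adds to $W$ the paths $\mu_ke$, which by \eqref{part} were
not in $W$ before. Each $\Z(\kappa_ke)$ meets some $\Z(\mu_l)$ with $l\in\J$,
and $|\mu_l|>|\kappa_k|$ because $k$ is positive. So $\kappa_ke\in W$, and the
new vertices contribute nothing to $N$. Hence $N$ does not increase.

The vertices $j_0,\ldots,j_{n-1}$ are not positive, so they differ from $k$ and
survive the splitting. If $n=1$, then one of the $\mu_ke$ is a prefix of
$\kappa_{j_0}$, and $N$ drops. If $n>1$, then $\kappa_{j_{n-1}}=\mu_k$ is a
proper prefix of $\mu_ke$, so $j_{n-1}$ becomes positive. Then
$(j_0,\ldots,j_{n-1})$ is a shorter path of the required kind.
\end{proof}


\section{Automorphisms of the diagonal}

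\begin{definition}[{\cite[Definition 5.4]{JSS}}]
The pair $(E_\J,\E)$ is \emph{left-synchronizing with delay $m$} if the source
of a path of length $m$ in $E_\J$ is determined by its label. It is
\emph{left-synchronizing} if this holds for some $m$.
\end{definition}

We can now prove the criterion. Taking $A=L_\Zb(E)$ and $A=C^*(E)$ gives the
four assertions of \cite[Corollary 5.9]{JSS}.

\begin{theorem}\label{main}
Let $A$ be $L_R(E)$ or $C^*(E)$, and let $u_\J\in A$ be a polynomial unitary.
\begin{enumerate}
\item If $E_\J$ has a non-positive cycle, then $\Lambda_\J(\D)\subsetneq\D$.
\item If $E_\J$ has no non-positive cycles and no negative edges, then
$\Lambda_\J$ restricts to an automorphism of $\D$ if and only if $(E_\J,\E)$ is
left-synchronizing.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{dual}, we have to decide whether $h=\E\circ\pi$ is injective.

Ad 1. Let $j$ lie on a non-positive cycle. By \eqref{only}, just one infinite
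path starts at $j$. So $\pi$, and with it $h$, is constant on $\Z(\mu_j)$,
which has at least two points.

Ad 2. By Lemma \ref{inverse}, $h$ is injective if and only if $\E$ is injective
on $E_\J^\infty$. If $(E_\J,\E)$ is left-synchronizing with delay $m$, then
each vertex $j_n$ of an infinite path is determined by
$e_{j_n}\cdots e_{j_{n+m}}$, so $\E$ is injective. Otherwise, for every $m$ the
finite set $B_m$ of pairs of paths of length $m$ with equal labels and
different sources is non-empty. Deleting last edges maps $B_{m+1}$ into $B_m$.
K\"onig's lemma then yields two infinite paths with equal labels and different
sources, so $\E$ is not injective.
\end{proof}

Together with Theorem \ref{split}, this covers all polynomial unitaries.

\begin{corollary}
Let $u_\J$ be a polynomial unitary, and let $\J'$ be the result of running the
splitting algorithm on $\J$. Then $\Lambda_\J$ restricts to an automorphism of
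$\D$ if and only if $E_{\J'}$ has no non-positive cycle and $(E_{\J'},\E)$ is
left-synchronizing.
\end{corollary}


\section{The action on the path space}\label{sec:trans}

Suppose that $E_\J$ has no negative edges and no non-positive cycles, and is
left-synchronizing with delay $m$. The homeomorphism $\psi_u$ of
\cite[Section 6]{JSS} is the inverse of the Gelfand dual of $\Lambda|_\D$. By
Lemmas \ref{dual} and \ref{inverse} and Theorem \ref{main}, the map
$\E\colon E_\J^\infty\to E^\infty$ is bijective and
\[
  \psi_u=h^{-1}=\rho\circ\E^{-1}.
\]
In particular, each $\alpha\in E^{m+1}$ labels some path in $E_\J$. Let
$\phi(\alpha)$ be the common source of these paths. For
$x=x_0x_1\cdots\in E^\infty$ we obtain
\begin{equation}\label{psi}
  \psi_u(x)=\mu_{j_0}\gamma_{j_0j_1}\gamma_{j_1j_2}\cdots,
  \qquad\text{where } j_n=\phi(x_n\cdots x_{n+m}).
\end{equation}

An asynchronous \emph{transducer} \cite{GNS} has finitely many states, one of
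them initial, and reads its input one letter at a time. The current state and
letter determine the next state and a finite, possibly empty, word which is
appended to the output.

\begin{theorem}[{\cite[Theorem 6.7]{JSS}}]
The map $\psi_u$ is computed by a transducer with input and output alphabet
$E^1$.
\end{theorem}

\begin{proof}
The states are the words of length at most $m+1$ over $E^1$, and the empty word
is initial. On reading $e$ in state $w$, move to the longest suffix $w'$ of
$we$ that is a state. Write $\mu_{\phi(w')}$ if $we\in E^{m+1}$, write
$\gamma_{\phi(w)\phi(w')}$ if $we\in E^{m+2}$, and write nothing otherwise. The
output on $x\in E^\infty$ is \eqref{psi}.
\end{proof}


\section{Examples}

Let $E$ have one vertex $\emptyset$ and two edges $1,2$, so that
$C^*(E)=\OO_2$. Three unitaries from \cite{CHSam,JSS} show the three possible
outcomes.

\begin{example}
For $u=S_{11}S_1^*+S_{12}S_{21}^*+S_2S_{22}^*$, the vertex $(2,22)$ carries a
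loop of degree $0$. Here $T(2y)=2y$, and $\pi$ is constant on $\Z(2)$. So
$\Lambda(\D)\neq\D$.
\end{example}

\begin{example}
For $u=S_1S_{22}^*+S_{21}S_{21}^*+S_{22}S_1^*$, Lemma \ref{inverse} applies and
$\pi$ is bijective. The map $T$ interchanges $111\cdots$ and $2111\cdots$, and
both itineraries have label $222\cdots$. This time it is $\E$ that fails to be
injective, and $P_1\notin\Lambda(\D)$.
\end{example}

\begin{example}
Let $u=P_{122}+S_{11}S_{121}^*+S_{121}S_{11}^*+P_2$. Splitting the vertex
$(2,2)$ gives the coding graph below, in which each vertex $j$ is named by
$\mu_j$.
\[
\begin{array}{c|c|c|l|l}
 j & e_j & \kappa_j & \text{successors } k\ (\gamma_{jk})
   & \phi^{-1}(j)\\ \hline
 121 & 1 & 1  & 11\ (1),\ 121\ (21),\ 122\ (22) & 111,\ 112\\
 11  & 1 & 21 & 21\ (\emptyset)                 & 121\\
 122 & 1 & 22 & 22\ (\emptyset)                 & 122\\
 21  & 2 & 1  & 11\ (1),\ 121\ (21),\ 122\ (22) & 211,\ 212\\
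 22  & 2 & 2  & 21\ (1),\ 22\ (2)               & 221,\ 222
\end{array}
\]
There are no negative edges and no non-positive cycles. The last column lists
the labels of the paths of length $2$ from $j$. No label occurs in two rows, so
$\Lambda$ restricts to an automorphism of $\D$. For $x=(112)^\infty$ the
vertices $j_n$ in \eqref{psi} run periodically through $121$, $11$, $21$, and
$\psi_u(x)=121\,(1\cdot\emptyset\cdot21)^\infty=(121)^\infty$, in agreement
with \cite[Example 7.2]{JSS}.
\end{example}


\end{document}
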